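\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{thmtools,thm-restate}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\kl}{\mathrm{kl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\sm}{\setminus}

\title{A metatheorem for Erd\H{o}s--Rothschild problems\\ with two and three colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Erd\H{o}s--Rothschild version of an extremal problem asks which structure has the most $r$-colourings with no monochromatic forbidden configuration. For two and three colours, the answer is very often the largest structure containing no forbidden configuration at all. Das, Glebov, Sudakov and Tran asked for a metatheorem explaining this, and we prove one.

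Suppose that every set exceeding the extremal size by $t$ contains $Dt$ forbidden configurations, any two sharing at most one element, where $D$ is large in terms of the size of the configurations. We show that the extremal sets are then exactly the maximisers of the number of two- and three-colourings. The ground set is arbitrary, and no stability theorem or knowledge of the extremal sets is needed. A more general form allows configurations of unbounded size.

As an application, we prove that the Tur\'an graph has the most two- and three-edge-colourings without a monochromatic $K_k$ as soon as $n \ge C^k$, which is best possible up to the value of $C$. For large $n$, we also obtain the three-colour Erd\H{o}s--Ko--Rado theorem in its full range $2 \le k < n/2$, and the two- and three-colour results for $k$-chains whenever $n \ge Ck^3$.
\end{abstract}

\section{Introduction}

The theorems of Tur\'an, of Sperner~\cite{Spe28} and of Erd\H{o}s, Ko and Rado~\cite{EKR61} all have the same form. One is given a ground set and a list of forbidden configurations (cliques, comparable pairs, disjoint pairs), and determines the largest subset containing none of them. In other words, each theorem finds the independence number of a hypergraph whose edges are the forbidden configurations.

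Each of these theorems also has a coloured counterpart, and with two or three colours these counterparts have strikingly similar answers. In this paper we identify a common cause. We first recall what is known about these problems, and then state our results.

\subsection{Erd\H{o}s--Rothschild problems}

Let $\mc H$ be a finite hypergraph with vertex set $V$, whose edges are non-empty, and let $\alpha = \alpha(\mc H)$ be its independence number. For $F \subseteq V$, write $c_r(F)$ for the number of $r$-colourings of $F$ in which every colour class is independent. The Erd\H{o}s--Rothschild problem for $\mc H$ is to maximise $c_r(F)$. A maximum independent set has $r^{\alpha}$ colourings, which is known as the trivial lower bound. We call $\mc H$ \emph{$r$-tight} if $c_r(F) < r^{\alpha}$ for every $F$ that is not a maximum independent set.

Erd\H{o}s and Rothschild~\cite{Erd74} raised the problem for triangles in $K_n$ with two colours, and Yuster~\cite{Yus96} solved that case. Alon, Balogh, Keevash and Sudakov~\cite{ABKS04} proved $2$- and $3$-tightness for every clique $K_k$ when $n$ is large, and showed that the trivial bound can be beaten with four colours. Their proof needed $n$ to be a tower function of $k$. H\`an and Jim\'enez~\cite{HJ18} reduced this to $n \ge \exp(Ck^4)$. For more colours see~\cite{PS24,PY12}, and for other colour patterns see~\cite{GPPS25}.

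The trivial bound has since been found to be the truth for two or three colours in many other settings. These include the Fano plane~\cite{LPRS09}, intersecting families~\cite{CDT18,HKL12} and sum-free sets in certain abelian groups~\cite{HJ18b}. Das, Glebov, Sudakov and Tran~\cite{DGST19} added $k$-chains in the Boolean lattice, with two colours when $n \ge Ck^4\log k$, and with three colours when $k = 2$. They ended their paper by asking for a ``metatheorem'' that would say which properties of an extremal problem make the trivial bound tight for two and three colours.

Some general results are available. Lefmann, Person and Schacht~\cite{LPS10} showed that for hypergraph Tur\'an problems the trivial bound is correct up to an error in the exponent, and the container method~\cite{BMS15,ST15} yields estimates of this kind more widely. Removing the error has usually required a stability theorem and a close study of the extremal configurations. Clemens, Das and Tran~\cite{CDT18} gave an exact criterion for intersecting families, which applies when the maximal intersecting families are few and the non-extremal ones are substantially smaller than the extremal ones.

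\subsection{Our results}

We show that supersaturation is enough. Say that $\mc H$ is \emph{$D$-supersaturated} if, for every $t \ge 1$, every set of $\alpha + t$ vertices contains at least $Dt$ edges, any two of which share at most one vertex.

\begin{restatable}{theorem}{meta}\label{thm:meta}
There is an absolute constant $C$ such that, for every $h \ge 2$, every $(Ch)^{2h}$-supersaturated $h$-uniform hypergraph is both $2$-tight and $3$-tight.
\end{restatable}

The required supersaturation does not depend on the number of vertices. It must be at least exponential in $h$. Indeed, $D$ edges meeting in a single common vertex, and otherwise disjoint, form a $D$-supersaturated hypergraph with $c_2(V) = 2^{\alpha+1}(1-2^{1-h})^D$, and this exceeds $2^\alpha$ when $D < 2^{h-2}$. Some restriction on intersections is also needed. If all the edges inside an $(\alpha+1)$-set $F$ share two vertices, then $c_3(F) \ge 6 \cdot 3^{\alpha-1}$, however many edges there are.

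The hypothesis often follows from an ordinary counting theorem. If every pair of vertices lies in at most $\Delta$ edges, then a greedy choice shows that $\mc H$ is $D$-supersaturated whenever every $(\alpha+t)$-set contains $h^2 D \Delta t$ edges. For instance, let $J$ be any $\ell$-uniform hypergraph with $v$ vertices and at least two edges. Its Tur\'an problem is $2$- and $3$-tight whenever $\ex(n,J) + t$ edges always force $C_J\, t n^{v-\ell-1}$ copies of $J$, where $C_J$ is a constant.

We deduce Theorem~\ref{thm:meta} from a statement that places no bound on the sizes of the edges. Let $S_q$ denote the random subset of $S$ that contains each element independently with probability $q$.

\begin{restatable}{theorem}{sparse}\label{thm:sparse}
There is an absolute constant $A$ with the following property. Let $\mc H$ be any hypergraph, and suppose there is some $q \in (0,\frac12]$ such that every $S \subseteq V$ satisfies
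\[ \bP(S_q \text{ is independent}) \le \exp\big(-Aq^2(|S|-\alpha)\big). \]
Then $\mc H$ is both $2$-tight and $3$-tight.
\end{restatable}

A perfect matching satisfies this inequality with $A = 1$ for every $q$, and it is not $3$-tight. Hence the term $Aq^2$ cannot be replaced by one of smaller order.

Our next theorem explains why the phenomenon stops at three colours. It also shows that supersaturation is exactly the property responsible for the underlying bound.

\begin{restatable}{theorem}{equivalence}\label{thm:equiv}
Fix $h \ge 2$. For a sequence $(\mc H_n)$ of $h$-uniform hypergraphs, the following are equivalent.
\begin{itemize}
\item[\rm (a)] For every $D$, the hypergraph $\mc H_n$ is $D$-supersaturated for all large $n$.
\item[\rm (b)] For every $r \ge 2$ and $\eps > 0$, and all large $n$, every set $F$ of $\alpha(\mc H_n) + t$ vertices, $t \ge 1$, satisfies
\[ c_r(F) \le r^{\alpha(\mc H_n)} \Big( r\big(1-\tfrac1r\big)^r + \eps \Big)^t. \]
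\end{itemize}
\end{restatable}

The quantity $r(1-1/r)^r$ equals $\frac12$, $\frac89$ and $\frac{81}{64}$ for $r = 2,3,4$, and increases thereafter. We shall see that for no $r$ can it be replaced by a smaller constant.

We now turn to applications, beginning with the original problem. It was observed in~\cite{ABKS04} that $K_n$ has more colourings than the Tur\'an graph when $k \le n \le r^{(k-2)/2}$. We improve the bound $\exp(Ck^4)$ of~\cite{HJ18} to match this, up to the base of the exponential.

\begin{restatable}{theorem}{cliques}\label{thm:cliques}
There is an absolute constant $C$ such that for $r \in \{2,3\}$, $k \ge 3$ and $n \ge C^k$, every $n$-vertex graph has at most $r^{\ex(n,K_k)}$ $r$-edge-colourings without a monochromatic $K_k$. Equality holds only for the Tur\'an graph $T_{k-1}(n)$.
\end{restatable}

Next, let $m_{k-1}$ be the total size of the $k-1$ largest levels of $2^{[n]}$. By a theorem of Erd\H{o}s~\cite{Erd45}, this is the maximum size of a $k$-chain-free family. The following short consequence of Theorem~\ref{thm:sparse} contains both exact theorems of~\cite{DGST19}, and answers the question on three colours posed there.

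\begin{restatable}{theorem}{chains}\label{thm:chains}
There is an absolute constant $C$ such that for $r \in \{2,3\}$, $k \ge 2$ and $n \ge Ck^3$, every family in $2^{[n]}$ has at most $r^{m_{k-1}}$ $r$-colourings without a monochromatic $k$-chain. Equality holds only for the largest $k$-chain-free families.
\end{restatable}

Finally, consider intersecting families in $\binom{[n]}{k}$ with three colours. Tightness was proved in~\cite{HKL12} for $n$ large in terms of $k$, and in~\cite{CDT18} for $n$ at least roughly $3k$. It fails when $k = 1$ or $n = 2k$, and we cover everything in between.

\begin{restatable}{theorem}{ekr}\label{thm:ekr}
There is some $n_0$ such that for $n \ge n_0$ and $2 \le k < n/2$, every family in $\binom{[n]}{k}$ has at most $3^{\binom{n-1}{k-1}}$ three-colourings in which each colour class is intersecting. Equality holds only for the family of all $k$-sets containing a fixed element.
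\end{restatable}

All of these results rest on an estimate for the probability that a random set is independent. Its proof uses the fact that revealing a few random coordinates of a random vector makes the others nearly independent. This is the pinning, or correlation rounding, lemma of Montanari~\cite{Mon08} and Raghavendra and Tan~\cite{RT12}. Kozma and Samotij~\cite{KS23} used entropy and conditioning in a related way to study lower tails, and Campos and Samotij~\cite{CS24} described containers through the probability that a sparse random subset is independent. The new feature of our argument is that its errors are proportional to the logarithm of the probability being estimated, rather than to the size of the set. This is what makes exact results possible.

\subsection{Organisation and notation}

Section~\ref{sec:random} contains the main estimate, from which we derive Theorems~\ref{thm:meta}--\ref{thm:equiv} in Section~\ref{sec:meta}. We prove Theorem~\ref{thm:cliques} in Section~\ref{sec:cliques}, and Theorems~\ref{thm:chains} and~\ref{thm:ekr} in Section~\ref{sec:sets}. Some open problems are collected in Section~\ref{sec:conclusion}.

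Logarithms are natural. For $S \subseteq V$ and $0 < p < 1$ we set
\[ \Phi_p(S) = -\log \bP(S_p \text{ is independent}). \]
If $S_p$ avoids $S \sm S'$ and meets $S'$ in an independent set, then it is independent. Hence, for all $S,S' \subseteq V$,
\begin{equation}\label{eq:lip}
\Phi_p(S) \le \Phi_p(S') + 2p\,|S \sm S'| \qquad \text{when } p \le \tfrac12.
\end{equation}

We write $\KL(\cdot\,\|\,\cdot)$ for relative entropy, $I(\cdot\,;\cdot \mid \cdot)$ for conditional mutual information, and
\[ \kl(a,b) = a\log\tfrac ab + (1-a)\log\tfrac{1-a}{1-b}. \]
We use the chain rule, the data processing inequality and Pinsker's inequality $\kl(a,b) \ge 2(a-b)^2$; see~\cite{CT06}. We also use that if $\mu'$ is supported on an event $E$, then $\KL(\mu' \| \mu) \ge -\log\mu(E)$, with equality when $\mu'$ is $\mu$ conditioned on $E$.

\section{Independence of random subsets}\label{sec:random}

To treat cliques we must be able to sample the vertices of a graph as well as its edges. We therefore suppose that the vertices of $\mc H$ are distinct $\ell$-element subsets of a finite set $\Omega$, for some $\ell \ge 1$. Every hypergraph has this form with $\ell = 1$ and $\Omega = V$. For $S \subseteq V$ and $R \subseteq \Omega$, let $S[R] = \{x \in S : x \subseteq R\}$.

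\begin{dfn}
Let $0 < \delta \le \frac12$. We say that $\mc H$ is \emph{$\delta$-testable} if there is some $s \in (0,1]$ such that
\begin{equation}\label{eq:test}
\bE\, \Phi_\delta(S[\Omega_s]) \ge 8\ell\delta^{-3} s^{\ell+1}(|S|-\alpha) \qquad \text{for every } S \subseteq V.
\end{equation}
\end{dfn}

If $S$ contains a maximum independent set, then $S_p$ is independent with probability at least $(1-p)^{|S|-\alpha}$. We show that the weak bound~\eqref{eq:test} forces this to be essentially the truth.

\begin{theorem}\label{thm:boost}
Let $p,\eps \in (0,1)$, and let $\delta > 0$ be sufficiently small in terms of $p$ and $\eps$ only. If $\mc H$ is $\delta$-testable, then every $S \subseteq V$ with $|S| \ge \alpha$ satisfies
\[ \bP(S_p \text{ is independent}) \le (1-p+\eps)^{|S|-\alpha}. \]
\end{theorem}

We first explain the idea. Condition $S_p$ on being independent, reveal a small random part of it, and let $U$ consist of the elements that still have a reasonable chance of being present. Each element outside $U$ contributes almost $-\log(1-p)$ to $\Phi_p(S)$, so we need to show that $|U|$ is not much larger than $\alpha$. Once the small part has been revealed, the elements of a sparse sample are nearly independent of each other. A sparse random subset of $U$ is therefore quite likely to be an independent set, and~\eqref{eq:test} bounds $|U|$.

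We cannot afford to discard the revealed elements, as they may greatly outnumber $|S|-\alpha$. For this reason, each element will be judged using only the information that does not involve it.

\begin{proof}
We may assume that $t = |S|-\alpha \ge 1$ and $\delta \le p/2$. Apply~\eqref{eq:test} to a maximum independent set together with one further vertex. By~\eqref{eq:lip}, the left-hand side is at most $2\delta s^\ell$, and so $s \le \delta^4/(4\ell)$. Setting $\theta_0 = \delta/\ell$, we have $s \le \theta_0/2$.

Let $X = (X_x)_{x \in S}$ be the indicator vector of $S_p$ conditioned on being independent. The relative entropy of $X$ with respect to the law of $S_p$ is $\Phi_p(S)$. For $M \subseteq \Omega$, write
\[ X^M = (X_y : y \in S,\ y \cap M \ne \emptyset). \]
For $x \in S$ and $M \subseteq \Omega \sm x$, define
\[ \pi_x(M) = \bP(X_x = 1 \mid X^M) \qquad\text{and}\qquad \psi_x(M) = \bE\,\kl(\pi_x(M),p). \]
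Thus $\pi_x(M)$ is a random variable and $\psi_x(M)$ is a number. Up to an additive constant not depending on $M$, the number $-\psi_x(M)$ is the conditional entropy of $X_x$ given $X^M$. Hence, for $M \subseteq M' \subseteq \Omega \sm x$,
\begin{equation}\label{eq:incr}
\psi_x(M') - \psi_x(M) = I(X_x ; X^{M'} \mid X^M) \ge 2\,\bE\big(\pi_x(M') - \pi_x(M)\big)^2,
\end{equation}
where the last step is Pinsker's inequality. In particular, each summand of
\[ \Psi(\theta) = \sum_{x \in S} \bE\,\psi_x(\Omega_\theta \sm x) \]
is a non-negative, non-decreasing function of $\theta$. Put $\Psi_0 = \Psi(\theta_0)$. We postpone the proofs of the next two claims to the end of the section.

\begin{claim}\label{clm:chain}
$\Phi_p(S) \ge (1-\delta)\Psi_0$.
\end{claim}

The interval $[0,\theta_0]$ contains $\lfloor \theta_0/(2s) \rfloor \ge \theta_0/(4s)$ intervals of length $2s$ with disjoint interiors. We can therefore choose $\theta \in [s,\theta_0 - s]$ with
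\begin{equation}\label{eq:gap}
g := \Psi(\theta+s) - \Psi(\theta-s) \le 4\ell s\Psi_0/\delta.
\end{equation}
Let $M = \Omega_\theta$ and $R = \Omega_s$ be independent of each other and of $X$, and define
\[ U = \{x \in S : \pi_x(M \sm x) \ge 2\delta\}. \]

\begin{claim}\label{clm:sample}
$\bE\,\Phi_\delta(U[R]) \le 2 s^\ell g/\delta$.
\end{claim}

The set $U$ is determined by $M$ and $X$, so it is independent of $R$. Applying~\eqref{eq:test} to each outcome of $U$, and then using Claim~\ref{clm:sample} and~\eqref{eq:gap}, we obtain
\[ \bE|U| - \alpha \le \frac{2s^\ell g/\delta}{8\ell\delta^{-3}s^{\ell+1}} \le \delta\Psi_0. \]
Let $d = \kl(2\delta,p)$. The function $\kl(\cdot,p)$ decreases on $[0,p]$, so
\[ \Psi_0 \ge \Psi(\theta) = \bE \sum_{x \in S}\kl\big(\pi_x(M \sm x),p\big) \ge d\,\bE|S \sm U| \ge d\,(t - \delta\Psi_0). \]
Rearranging and using Claim~\ref{clm:chain} gives
\[ \Phi_p(S) \ge \frac{(1-\delta)d}{1+\delta d}\, t. \]
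The coefficient of $t$ depends only on $p$ and $\delta$, and tends to $-\log(1-p)$ as $\delta \to 0$. The theorem follows.
\end{proof}

We now supply the two missing arguments.

\begin{proof}[Proof of Claim~\ref{clm:chain}]
Fix $M \subseteq \Omega$, and order $S$ so that the elements meeting $M$ come first. By the chain rule, $\Phi_p(S)$ is the sum over $x \in S$ of the non-negative terms
\[ \bE\,\kl\big(\bP(X_x = 1 \mid \text{the earlier coordinates}),\, p\big). \]
If $x \cap M = \emptyset$, then the earlier coordinates include $X^M$, and by convexity the term is at least $\psi_x(M)$. Now average over $M = \Omega_{\theta_0}$. The event $x \cap M = \emptyset$ is independent of $M \sm x$, so $\Phi_p(S) \ge (1-\theta_0)^\ell\Psi_0 \ge (1-\delta)\Psi_0$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:sample}]
For $x \in S[R]$ we have $M \sm R \subseteq M \sm x \subseteq (M \cup R) \sm x$. Define
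\[ \gamma_x = \psi_x\big((M \cup R) \sm x\big) - \psi_x(M \sm R) \qquad\text{and}\qquad \gamma = \sum_{x \in S[R]}\gamma_x. \]
Conditioned on $x \subseteq R$, the sets $(M \cup R) \sm x$ and $M \sm R$ are random subsets of $\Omega \sm x$ of densities $\theta + s - \theta s \le \theta+s$ and $\theta(1-s) \ge \theta - s$. Therefore $\bE\gamma \le s^\ell g$. It now suffices to fix $M$ and $R$, and to show that $\bE\,\Phi_\delta(U[R]) \le 2\gamma/\delta$, where the expectation is over $X$.

Write $\rho_x = \pi_x(M \sm R)$ for $x \in S[R]$, and let $W = \{x \in S[R] : \rho_x \ge \delta\}$. If $x \in U[R] \sm W$, then $\pi_x(M \sm x) - \rho_x > \delta$. By~\eqref{eq:incr} and Markov's inequality,
\begin{equation}\label{eq:diff}
\bE\,|U[R] \sm W| \le \gamma/(2\delta^2).
\end{equation}

Next we bound $\Phi_\delta(W)$. Condition on the value of $X^{M \sm R}$, which determines $W$ and the numbers $\rho_x$. Form a set $Y \subseteq W$ by keeping each $x \in W$ with $X_x = 1$ independently with probability $\delta/\rho_x$. Then $Y$ is always an independent set of $\mc H$. The same thinning, applied to independent Bernoulli variables with means $\rho_x$, produces $W_\delta$. Let $\mu$ be the joint law of these Bernoulli variables, and enumerate $W$ as $x_1,x_2,\ldots$. By data processing and the chain rule, under the conditional law,
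\[ \Phi_\delta(W) \le \KL(Y \,\|\, W_\delta) \le \KL\big((X_x)_{x \in W} \,\|\, \mu\big) = \sum_i I(X_{x_i} ; X_{x_1},\ldots,X_{x_{i-1}}). \]
The elements of $S[R]$ are distinct $\ell$-subsets of $R$, so each one other than $x$ meets $R \sm x$. Hence the last sum is at most $\sum_{x \in S[R]} I(X_x ; X^{R \sm x})$. Averaging over $X^{M \sm R}$ and using~\eqref{eq:incr}, we find
\begin{equation}\label{eq:W}
\bE\,\Phi_\delta(W) \le \sum_{x \in S[R]} I(X_x ; X^{R \sm x} \mid X^{M \sm R}) = \gamma.
\end{equation}
Finally, \eqref{eq:lip}, \eqref{eq:diff} and~\eqref{eq:W} give $\bE\,\Phi_\delta(U[R]) \le \gamma + \gamma/\delta \le 2\gamma/\delta$.
\end{proof}

\section{Colourings without monochromatic edges}\label{sec:meta}

In this section we prove the three general theorems. We first pass from random subsets to colourings, and then from supersaturation to random subsets.

\subsection{Counting the colourings}

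The colour classes of a random colouring are negatively associated, in the sense of~\cite{JP83}. We include the short proof of the consequence we need.

\begin{lemma}\label{lem:harris}
For every $r \ge 2$ and $F \subseteq V$ we have $c_r(F) \le r^{|F|}\,\bP(F_{1/r} \text{ is independent})^r$.
\end{lemma}

\begin{proof}
Colour $F$ uniformly at random, and let $E_j$ be the event that the $j$th colour class is independent. This class, say $B$, is distributed as $F_{1/r}$. Given $B$, the other elements receive independent uniform colours from $[r] \sm \{j\}$. Enlarging $B$ only removes elements from the other classes, so $\bP(E_1 \cap \dots \cap E_{j-1} \mid B)$ is an increasing function of $B$. The indicator of $E_j$ is a decreasing function of $B$. Harris's inequality~\cite{Har60} therefore gives
\[ \bP(E_1 \cap \dots \cap E_j) \le \bP(E_1 \cap \dots \cap E_{j-1})\,\bP(E_j), \]
and the lemma follows by induction on $j$.
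\end{proof}

\begin{prop}\label{prop:colour}
Let $r \ge 2$ and $\eps > 0$, and let $\delta > 0$ be sufficiently small in terms of $r$ and $\eps$. If $\mc H$ is $\delta$-testable, then every set $F$ of $\alpha + t$ vertices, $t \ge 1$, satisfies
\begin{equation}\label{eq:colour}
c_r(F) \le r^\alpha\Big(r\big(1-\tfrac1r\big)^r + \eps\Big)^t.
\end{equation}
In particular, there is an absolute constant $\delta_0 > 0$ such that every $\delta_0$-testable hypergraph is $2$-tight and $3$-tight.
\end{prop}

\begin{proof}
Inequality~\eqref{eq:colour} follows from Lemma~\ref{lem:harris} and Theorem~\ref{thm:boost}, applied with $p = 1/r$ and a smaller value of $\eps$. For $r \in \{2,3\}$ and $\eps = \frac1{10}$, it shows that $c_r(F) < r^\alpha$ whenever $|F| > \alpha$. If $|F| \le \alpha$, then $c_r(F) \le r^\alpha$. Equality requires that $|F| = \alpha$ and that the constant colourings are counted, so that $F$ is independent.
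\end{proof}

\sparse*

\begin{proof}
We show that the hypothesis with $A \ge 8\delta^{-5}$ makes $\mc H$ $\delta$-testable, with $\ell = 1$. The theorem then follows on taking $\delta = \delta_0$.

We may assume that $|V| > \alpha$. Applying the hypothesis and~\eqref{eq:lip} to a maximum independent set with one further vertex gives $Aq^2 \le 2q$, and so $s := q/\delta \le 1$. A $\delta$-random subset of $S[\Omega_s]$ is distributed as $S_q$. By Jensen's inequality, whenever $|S| \ge \alpha$,
\[ \bE\,\Phi_\delta(S[\Omega_s]) \ge \Phi_q(S) \ge Aq^2(|S|-\alpha) \ge 8\delta^{-3}s^2(|S|-\alpha). \]
When $|S| < \alpha$, condition~\eqref{eq:test} is trivial.
\end{proof}

\subsection{Using supersaturation}

We need a weighted form of Janson's inequality. Given non-negative weights $\nu(e)$ on the edges of $\mc H$, let $\|\nu\|$ be their sum, and let $d_\nu(T) = \sum_{e \supseteq T}\nu(e)$.

\begin{lemma}[Janson~\cite{Jan90}; see also~\cite{RW15}]\label{lem:janson}
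If $\|\nu\| > 0$ and $\nu$ is supported on edges contained in $S$, then
\[ \Phi_q(S) \ge \frac{\|\nu\|^2}{\sum_{e \cap f \ne \emptyset}\nu(e)\nu(f)q^{-|e \cap f|}} \ge \frac{\|\nu\|^2}{\sum_{T \ne \emptyset} q^{-|T|}d_\nu(T)^2}, \]
where the first sum is over ordered pairs of edges, including those with $e = f$.
\end{lemma}

The first inequality is the usual bound $\exp(-\mu^2/\overline{\Delta})$, applied to a list of edges in which $e$ is repeated in proportion to $\nu(e)q^{-|e|}$; irrational ratios are handled by continuity. The second follows by expanding $d_\nu(T)^2$ and keeping the term $T = e \cap f$.

Call a collection of edges \emph{linear} if any two of them share at most one vertex. The next proof begins with a greedy step of the kind used by Morris and Saxton~\cite{MS16}.

\begin{lemma}\label{lem:supersat}
Let $h \ge 2$ and $A \ge 1$, and put $q = 1/(4Ah^2)$ and $L = \lceil (2/q)^h \rceil$. If $\mc H$ is $h$-uniform and $hL$-supersaturated, then $\Phi_q(S) \ge Aq^2(|S|-\alpha)$ for every $S \subseteq V$.
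\end{lemma}

\begin{proof}
Let $t = |S|-\alpha \ge 1$. Take a maximal linear collection $\mc E$ of edges inside $S$, subject to every vertex lying in at most $L$ of them. We claim that $|\mc E| \ge Lt/(2h)$.

Suppose not. Then fewer than $t/2$ vertices lie in exactly $L$ members of $\mc E$. The other vertices of $S$ span a linear collection $\mc E'$ of more than $hLt/2$ edges. The members of $\mc E$ cover fewer than $hLt/4$ pairs of vertices, and each such pair lies in at most one member of $\mc E'$. So some member of $\mc E'$ contains no covered pair. It can be added to $\mc E$, a contradiction.

Give each member of $\mc E$ weight one. The singletons contribute at most $hL|\mc E|/q$ to $\sum_T q^{-|T|}d_\nu(T)^2$. By linearity, the larger sets contribute at most $(2/q)^h|\mc E| \le L|\mc E|$. Lemma~\ref{lem:janson} now gives
\[ \Phi_q(S) \ge \frac{q|\mc E|}{2hL} \ge \frac{qt}{4h^2} = Aq^2t. \qedhere \]
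\end{proof}

\meta*

\begin{proof}
Let $A$ be as in Theorem~\ref{thm:sparse}, and choose $C$ so that $h\lceil (8Ah^2)^h \rceil \le (Ch)^{2h}$ for all $h \ge 2$. Apply Lemma~\ref{lem:supersat} and then Theorem~\ref{thm:sparse}.
\end{proof}

\equivalence*

\begin{proof}
Assume (a), and fix $\delta > 0$. By Lemma~\ref{lem:supersat} with $A = 8\delta^{-5}$ and the proof of Theorem~\ref{thm:sparse}, the hypergraph $\mc H_n$ is $\delta$-testable for all large $n$. Proposition~\ref{prop:colour} then gives (b).

For the converse, fix a positive integer $D$ and let $r = 4h^2D$. It suffices to show that if $\mc H$ is not $D$-supersaturated, then it violates~\eqref{eq:colour} for this $r$ and $\eps = 1$.

Let $S$ be a set of $\alpha+t$ vertices that contains no linear collection of $Dt$ edges. Take a maximal linear collection inside $S$, and let $\Gamma$ be the graph of the pairs it covers. Then $e(\Gamma) < h^2Dt/2$, and every edge of $\mc H$ inside $S$ contains an edge of $\Gamma$. Fewer than $t/2$ vertices have degree above $r/2$ in $\Gamma$. Deleting them leaves a set $F$ of size $\alpha+u$, where $u > t/2$. Note that $e(\Gamma[F]) \le h^2Du = ru/4$.

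Every proper $r$-colouring of $\Gamma[F]$ is counted by $c_r(F)$. Order $F$, and let $b_x \le r/2$ be the number of neighbours of $x$ that precede it. Colouring greedily, and using $1-y \ge e^{-2y}$ for $0 \le y \le \frac12$, we obtain
\[ c_r(F) \ge \prod_{x \in F}(r-b_x) \ge r^{|F|}e^{-2e(\Gamma[F])/r} \ge r^\alpha\big(re^{-1/2}\big)^u. \]
As $r \ge 16$, we have $re^{-1/2} > r/e + 1 \ge r(1-1/r)^r + 1$, as required.
\end{proof}

To see that the constant in (b) is optimal, let $\mc H$ be the complete $r$-partite $r$-uniform hypergraph with parts of size $m$, so that $\alpha = (r-1)m$. Consider a set of $\alpha+t$ vertices, and let $a_1 \le \dots \le a_r$ be the sizes of its intersections with the parts. Then $a_1 \ge t$ and $a_2 \ge m/2$. The set spans $a_1 \cdots a_r$ edges, and each pair lies in at most $a_3 \cdots a_r$ of them. A greedy choice shows that $\mc H$ is $(m/r^2)$-supersaturated. On the other hand, forbidding the $i$th colour on the $i$th part gives
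\[ c_r(V) \ge (r-1)^{rm} = r^\alpha\big(r(1-\tfrac1r)^r\big)^m. \]
In particular, no amount of supersaturation guarantees $r$-tightness when $r \ge 4$.

\section{Edge-colourings without monochromatic cliques}\label{sec:cliques}

In this section we obtain the correct order of magnitude of $\log n$ in the theorem of Alon, Balogh, Keevash and Sudakov.

\cliques*

Let $\mc H$ be the hypergraph whose vertices are the edges of $K_n$ and whose edges are the copies of $K_k$. We take $\Omega = [n]$ and $\ell = 2$. The advantage of this choice is that the parameter $s$ in~\eqref{eq:test} governs a sample of the vertices of $K_n$. We can thus let $s$ be exponentially small in $k$ at the cost of only an exponential factor in $n$, while the edge probability $\delta$ stays constant.

Write $\kappa(G)$ for the number of copies of $K_k$ in $G$. We use the following theorem.

\begin{theorem}[Bollob\'as~\cite{Bol76}]\label{thm:bollobas}
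For every $c > 0$, the maximum of $e(G) - c\kappa(G)$ over all $n$-vertex graphs is attained by a Tur\'an graph $T_j(n)$, for some $1 \le j \le n$.
\end{theorem}

\begin{lemma}\label{lem:count}
If $n \ge 2k^2$ and $G$ is an $n$-vertex graph with $\ex(n,K_k)+t$ edges, then $\kappa(G) \ge tn^{k-2}/(2k)^k$.
\end{lemma}

\begin{proof}
For $j \ge k$, the parts of $T_j(n)$ have size at most $n/k+1$. After choosing $i < k$ vertices from distinct parts, we have at least $n - i(n/k+1) \ge (k-i)n/(2k)$ choices for the next. Hence $\kappa(T_j(n)) \ge (n/2k)^k$.

Let $c = n^2(2k/n)^k$. Then $e(T_j(n)) - c\kappa(T_j(n))$ is negative for $j \ge k$, and is at most $\ex(n,K_k)$ for $j < k$. Theorem~\ref{thm:bollobas} gives $t \le c\kappa(G)$.
\end{proof}

\begin{lemma}\label{lem:cliquetest}
For every $\delta \in (0,\frac12]$ there is some $C$ such that $\mc H$ is $\delta$-testable whenever $k \ge 3$ and $n \ge C^k$.
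\end{lemma}

\begin{proof}
Let $s = \delta^4/\big(32k^4(2e)^k\big)$, and choose $C = C(\delta)$ so that $C^k \ge 2k^2\delta^{-k}/s$ for all $k \ge 3$. Let $G$ be a graph on $[n]$ with $\ex(n,K_k)+t$ edges, where $t \ge 1$. Put $\kappa = \kappa(G)$ and $R = [n]_s$.

Let $Z$ be the number of copies of $K_k$ in $G[R]$. Let $Z'$ be the sum of $\delta^{-\binom j2}$ over all ordered pairs of these copies, where $j$ is the number of vertices they share and only pairs with $j \ge 2$ are included. Lemma~\ref{lem:janson}, with all weights equal to one, gives $\Phi_\delta(G[R]) \ge Z^2/Z'$, where we read $0/0$ as $0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
\bE\,\Phi_\delta(G[R]) \ge (\bE Z)^2/\bE Z'.
\end{equation}

We have $\bE Z = \kappa s^k$. For $2 \le j \le k$ we have $\binom kj\binom{n}{k-j} \le k^{2j}n^{k-j}/k!$ and $\binom j2 \le 1 + k(j-2)$. Therefore
\begin{align*}
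\bE Z' &\le \kappa\sum_{j=2}^k\binom kj\binom{n}{k-j}s^{2k-j}\delta^{-\binom j2} \\
&\le \frac{\kappa s^{2k}n^k}{k!}\cdot\frac{k^4}{\delta s^2n^2}\sum_{j \ge 2}\Big(\frac{k^2\delta^{-k}}{sn}\Big)^{j-2} \le \frac{2\kappa k^4s^{2k-2}n^{k-2}}{\delta\,k!}.
\end{align*}
Substituting into~\eqref{eq:cs}, and using Lemma~\ref{lem:count} and $k! \ge (k/e)^k$, we get
\[ \bE\,\Phi_\delta(G[R]) \ge \frac{\delta s^2\kappa\,k!}{2k^4n^{k-2}} \ge \frac{\delta s^2t}{2k^4(2e)^k} = 16\delta^{-3}s^3t. \]
This is~\eqref{eq:test} with $\ell = 2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
By Lemma~\ref{lem:cliquetest} with $\delta = \delta_0$ and Proposition~\ref{prop:colour}, the hypergraph $\mc H$ is $2$-tight and $3$-tight. By Tur\'an's theorem, its maximum independent sets are the copies of $T_{k-1}(n)$.
\end{proof}

The same lemma also counts $K_k$-free graphs. Mousset, Nenadov and Steger~\cite{MNS14} proved the following bound for $k$ up to about $(\log n)^{1/4}$. The structural result of Balogh and Samotij~\cite{BS20} reaches $k$ of order $\log n/\log\log n$. The logarithmic range is the largest possible, since almost all graphs are $K_k$-free when $k \ge 2\log_2 n$.

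\begin{cor}
For every $\eps > 0$ there is some $c > 0$ such that, for $3 \le k \le c\log n$, there are at most $2^{\ex(n,K_k)+\eps n^2/k}$ $K_k$-free graphs on $[n]$.
\end{cor}

\begin{proof}
Let $t = \binom n2 - \ex(n,K_k) \le n^2/k$, and choose $\eta \in (0,1)$ with $1+2\eta \le 2^\eps$. By Lemma~\ref{lem:cliquetest} and Theorem~\ref{thm:boost} with $p = \frac12$, the number of $K_k$-free graphs is at most $2^{\binom n2}(\frac12+\eta)^t \le 2^{\ex(n,K_k)+\eps t}$.
\end{proof}

\section{Colourings of set families}\label{sec:sets}

For our two remaining applications it is enough to take $\ell = 1$.

\subsection{Monochromatic chains}

\chains*

We find well-distributed $k$-chains by randomly permuting a symmetric chain decomposition, a device used for supersaturation in~\cite{DGKS14}.

\begin{proof}
Let $\mc H$ be the hypergraph of $k$-chains in $2^{[n]}$, so that $\alpha = m_{k-1}$. Let $A \ge 1$ be as in Theorem~\ref{thm:sparse}, put $q = 1/(3Ak^2)$, and assume that $n \ge 4k/q = 12Ak^3$.

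Take a partition of $2^{[n]}$ into symmetric chains~\cite{BTK51}. The sum of $\min\{|\mc C|,k-1\}$ over its chains $\mc C$ is $m_{k-1}$. Move the set $[n]$ from the longest chain to a chain with $n-1$ members. This leaves the sum unchanged, and separates $\emptyset$ from $[n]$. Now apply a uniformly random permutation of $[n]$ to the partition.

\begin{claim}\label{clm:samechain}
For $1 \le j \le k$, any given $j$-chain lies in a single chain of the random partition with probability at most $(4/n)^{j-1}$.
\end{claim}

\begin{proof}
We may assume $j \ge 2$. Let the sets have sizes $a_1 < \dots < a_j$. The probability is the number of chains of the partition meeting all of these levels, divided by
\[ \frac{n!}{a_1!\,(a_2-a_1)!\cdots(a_j-a_{j-1})!\,(n-a_j)!}. \]
If $a_1 = 0$ and $a_j = n$, the numerator is zero. Otherwise, either $a_1 \ge 1$ and $a_j \ge n/2$, or $a_j < n$ and $a_1 \le n/2$. Bound the numerator by $\binom{n}{a_j}$ in the first case and by $\binom{n}{a_1}$ in the second.

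In both cases, the probability is at most the reciprocal of a multinomial coefficient with $j$ positive parts summing to some $m \ge n/2$. Such a coefficient is at least $m(m-1)\cdots(m-j+2) \ge (n/4)^{j-1}$.
\end{proof}

Let $\mc S \subseteq 2^{[n]}$ have $m_{k-1}+t$ members, where $t \ge 1$. From each chain $\mc C$ of the partition, select $\lfloor |\mc S \cap \mc C|/k \rfloor$ disjoint $k$-chains in $\mc S \cap \mc C$. The number selected from $\mc C$ is at least $\big(|\mc S \cap \mc C| - \min\{|\mc C|,k-1\}\big)/k$, so at least $t/k$ are selected in total.

Let $\nu(e)$ be the probability that the $k$-chain $e$ is selected. Then $\|\nu\| \ge t/k$. Since the selected chains are disjoint, Claim~\ref{clm:samechain} gives $d_\nu(T) \le (4/n)^{|T|-1}$. Hence
\[ \sum_{T \ne \emptyset}q^{-|T|}d_\nu(T)^2 \le \|\nu\|\sum_{j=1}^k\binom kj q^{-j}\Big(\frac4n\Big)^{j-1} \le \frac{k\|\nu\|}{q}\Big(1+\frac{4}{qn}\Big)^{k-1} \le \frac{3k\|\nu\|}{q}. \]
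By Lemma~\ref{lem:janson}, $\Phi_q(\mc S) \ge qt/(3k^2) = Aq^2t$. Theorem~\ref{thm:sparse} completes the proof.
\end{proof}

\subsection{Monochromatic disjoint pairs}

Theorem~\ref{thm:ekr} is a special case of a statement about graphs for which Hoffman's eigenvalue bound is sharp.

\begin{prop}\label{prop:hoffman}
There is an absolute constant $\lambda_0$ with the following property. Let $G$ be a $d$-regular graph on $N$ vertices with least eigenvalue $-\lambda$. If $\alpha(G) = \lambda N/(d+\lambda)$ and $\lambda \ge \lambda_0$, then $G$ is $3$-tight.
\end{prop}

\begin{proof}
Let $|S| \ge \alpha$. Splitting the indicator vector of $S$ into a constant vector and a vector orthogonal to it gives
\[ 2e(G[S]) \ge \frac{d|S|^2}{N} - \lambda\Big(|S| - \frac{|S|^2}{N}\Big) = \frac{\lambda|S|}{\alpha}(|S|-\alpha) \ge \lambda(|S|-\alpha). \]
Distinct edges of a graph share at most one vertex, so $G$ is $(\lambda/2)$-supersaturated. Apply Theorem~\ref{thm:meta} with $h = 2$.
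\end{proof}

\ekr*

\begin{proof}
The intersecting families are the independent sets of the Kneser graph on $\binom{[n]}{k}$. Lov\'asz~\cite{Lov79} showed that its least eigenvalue is $-\lambda$ with $\lambda = \binom{n-k-1}{k-1}$, and that Hoffman's bound equals its independence number $\binom{n-1}{k-1}$. For $2 \le k < n/2$ we have $\lambda \ge n-k-1 \ge (n-1)/2$, so Proposition~\ref{prop:hoffman} applies once $n \ge 2\lambda_0+1$. For $n > 2k$, the largest intersecting families are precisely those consisting of all $k$-sets through a fixed element~\cite{HM67}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have shown that a constant amount of well-distributed supersaturation makes the trivial bound exact for two and three colours. By Theorem~\ref{thm:equiv}, unbounded supersaturation is also necessary for the bound~\eqref{eq:colour} to hold for every $r$ and $\eps$. We do not claim that it is necessary for tightness at one particular value of $r$. When the supersaturation is small, the answer depends on finer details, as the example following Theorem~\ref{thm:meta} illustrates.

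Let $D(h)$ be the least integer for which every $D(h)$-supersaturated $h$-uniform hypergraph is $2$- and $3$-tight. Our bounds are $2^{h-2} \le D(h) \le h^{(2+o(1))h}$.

\begin{ques}
Is $D(h)$ at most exponential in $h$?
\end{ques}

For cliques, let $n_0(k)$ be the least integer from which the Tur\'an graph is the unique maximiser with two colours. Theorem~\ref{thm:cliques} shows that $\log n_0(k) = \Theta(k)$, but we made no effort to optimise the constant. The lower bound comes from colouring $K_n$ at random, and it is natural to ask whether this is the only obstruction.

\begin{ques}
Is $n_0(k) = 2^{(1/2+o(1))k}$?
\end{ques}

Finally, the complete $r$-partite example in Section~\ref{sec:meta} shows that, with four or more colours, supersaturation does not determine the answer. One must also know how the large independent sets can overlap. It would be interesting to find a general condition under which the optimal set is always a union of $r$ large independent sets, one for each colour.

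\end{document}
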